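\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\isom}{\cong}
\newcommand{\var}[1]{\mathbf{#1}}
\newcommand{\from}{\colon}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sol}{\mathrm{sol}}

\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
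\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rank and freeness of Schützenberger groups]{Rank and freeness of Schützenberger groups of primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the freeness problem for Schützenberger groups of primitive substitutions. In the aperiodic case, such a group is presented by an endomorphism $\phi$ of a free group $F$ of rank $n$, and we prove that it is free if and only if $\phi^{n+1}(F)=\phi^n(F)$. This removes the determinant hypothesis from a test of Goulet-Ouellet and makes freeness decidable. We also compute the rank of these groups, prove that they are free whenever they are relatively free, and show that non-freeness is always visible in the Abelianization of an open subgroup.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Almeida \cite{Almeida2007} attached to every minimal shift space a maximal subgroup of a free profinite monoid, called its \emph{Schützenberger group}. For the shift space of a primitive aperiodic substitution $\sigma$, Almeida and Costa \cite{Almeida2013} showed that this group $G(\sigma)$ is isomorphic to $G_\phi=\img(\widehat\phi^\omega)$, where $\phi$ is a computable endomorphism of a free group $F$ of finite rank $n$. One says that $\phi$ defines an $\omega$-presentation of $G(\sigma)$. They raised the problem of freeness for these groups (see \cite[Problem~8.3]{Almeida2013}).

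The Schützenberger group is free for dendric shift spaces \cite{Almeida2016}, but not for the Thue--Morse shift \cite{Almeida2013}. The closest precedent to our work is a theorem of Goulet-Ouellet \cite[Theorem~4.1]{GO1}: if the incidence matrix of $\phi$ has non-zero determinant, then $G_\phi$ is free if and only if $\phi$ is an automorphism. He also proved that relative and absolute freeness coincide for invertible substitutions, and he noted the lack of a method for finding minimal $\omega$-presentations \cite[Corollary~5.10 and Remark~4.4]{GO1}. His later description of the pronilpotent quotients of $G_\phi$ gives necessary conditions for freeness, which rule out aperiodic substitutions of constant length \cite{GO2}. Upper bounds on the rank for $S$-adic shift spaces appear in \cite{ACG1}. (A sequel \cite{ACG2}, whose text we could not consult, is devoted to invertible directive sequences.) When $\phi$ is injective, $G_\phi$ is also the closure of $F$ in the profinite completion of the mapping torus of $\phi$. In that setting, it is known to be free \emph{of rank $n$} only if $\phi$ is an automorphism \cite[Theorem~5.8]{GJPZ}; see also \cite{JL}. What these results leave open is the case where $G_\phi$ may need fewer than $n$ generators.

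Our main result, Theorem~\ref{t:main}, holds for every endomorphism $\phi$. It states that $G_\phi$ is free if and only if $\phi^{n+1}(F)=\phi^n(F)$. In particular, for injective $\phi$, the group $G_\phi$ is free if and only if $\phi$ is an automorphism. It follows that freeness of $G(\sigma)$ is decidable for all primitive substitutions. The theorem also shows that freeness follows from each of three conditions that look weaker: virtual freeness, relative freeness (in rank at least 2), and a condition on the Abelianizations of open subgroups.

Section~\ref{s:prelim} fixes notation and states the results on which we rely. In Section~\ref{s:minimal}, we prove that $\phi$ defines a minimal $\omega$-presentation exactly when $\phi(F)$ lies in no subgroup of rank less than $n$. This makes the rank of $G_\phi$ computable, and it is all that the freeness criterion requires. The proof rests on theorems of Jaikin-Zapirain \cite{Jaikin} and of Borisov and Sapir \cite{BS}. In Section~\ref{s:quotients}, we show that the finite quotients of $G_\phi$ generate the pseudovariety of all finite groups as soon as $G_\phi$ has rank at least 2. In Section~\ref{s:solvable}, we prove that an endomorphism of $F$ which is invertible on the prosolvable completion is an automorphism. Section~\ref{s:freeness} contains the main theorem, its application to substitutions and an example.

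\section{Preliminaries}
\label{s:prelim}

We refer to \cite{Book,GO1} for substitutions, Schützenberger groups and $\omega$-powers. Results of \cite{GO1} are numbered as in its first arXiv version.

Throughout, $F$ is the free group on an alphabet $A$ with $n$ letters, and $\phi\in\End(F)$. We write $H'$ for the commutator subgroup of a group $H$, and $H^e$ for the subgroup generated by $e$-th powers. The least number of generators of $H$ is denoted $d(H)$ and called its \emph{rank}; for profinite groups, generation is topological. The incidence matrix $M(\phi)$ is the matrix of $\phi$ on $F^\ab=F/F'$.

The extension $\widehat\phi$ of $\phi$ to the free profinite group $\widehat F$ has an idempotent power $\widehat\phi^\omega=\lim\widehat\phi^{k!}$. We put
\[
G_\phi=\img(\widehat\phi^\omega)\isom\langle A\mid\widehat\phi^\omega(a)a^{-1}: a\in A\rangle,
\]
where the isomorphism is \cite[Lemma~3.2]{GO1}. This $\omega$-presentation is \emph{minimal} if $d(G_\phi)=n$. Note that $\widehat\phi$ restricts to an automorphism of $G_\phi$.

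A normal subgroup $N$ of finite index in $F$ is \emph{stable} if $\phi^{-1}(N)=N$, that is, if $\phi$ induces an automorphism of $F/N$. Some power of $\phi$ then induces the identity on $F/N$.

\begin{lemma}\label{l:open}
Let $N$ be a normal subgroup of finite index in $F$, and let $k\geq1$ be such that $\phi^k(x)\in xN$ for all $x\in F$. Then $G_\phi$ maps onto $F/N$. For $N\leq H\leq F$, the preimage $U_H$ of $H/N$ in $G_\phi$ is isomorphic to $G_{\phi^k|_H}$. Every open subgroup of $G_\phi$ arises in this way from a stable subgroup $N$.
\end{lemma}

\begin{proof}
The map $\widehat\phi^\omega=(\widehat\phi^k)^\omega$ induces the identity on $\widehat F/\overline N=F/N$. Hence $G_\phi$ maps onto $F/N$, and $U_H=G_\phi\cap\overline H=\widehat\phi^\omega(\overline H)$. This is $G_{\phi^k|_H}$ because $\overline H$ is the profinite completion of $H$. Given an open subgroup $U$, choose an open characteristic subgroup $V$ of $G_\phi$ inside $U$. Let $N$ and $H$ be the preimages of $V$ and $U$ in $F$ under $\widehat\phi^\omega$. Then $N$ is stable and $U=U_H$.
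\end{proof}

For a profinite group $U$ and a prime $p$, let $d_p(U)$ be the rank of the largest elementary Abelian $p$-quotient of $U$. By \cite[Section~3.2]{GO2}, $d_p(G_\phi)$ is the number of non-zero eigenvalues of $M(\phi)$ modulo $p$, counted with multiplicity, and the maximal pro-$p$ quotient of $G_\phi$ is free pro-$p$ of that rank. If $N$ is stable, we let $\delta(N)$ be the multiplicity of the eigenvalue $0$ for the action of $\phi$ on $N^\ab\otimes\qq$. Since $U_N\isom G_{\phi|_N}$, we have
\begin{equation}\label{e:dp}
d_p(U_N)=d(N)-\delta(N)\quad\text{for all but finitely many primes $p$.}
\end{equation}

\begin{theorem}[{Borisov and Sapir \cite[Theorem~1.2]{BS}}]\label{t:BS}
If $\phi$ is injective, then its mapping torus $\langle F,t\mid txt^{-1}=\phi(x)\ (x\in F)\rangle$ is residually finite.
\end{theorem}

A normal subgroup of finite index in the mapping torus meets $F$ in a stable subgroup. Hence, when $\phi$ is injective, the stable subgroups have trivial intersection.

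Next, we recall some Fox calculus \cite[Section~II.3]{LS}. For $w\in F$, let $\nabla w\in\zz[F]^n$ be the row of Fox derivatives of $w$, so that $w-1=\sum_{a}(\nabla w)_a(a-1)$. The \emph{Jacobian} $J=J(\phi)$ is the $n\times n$ matrix with rows $\nabla\phi(a)$. Matrices act on rows by right multiplication. The chain rule reads
\begin{equation}\label{e:chain}
\nabla\phi(w)=\phi(\nabla w)J,\qquad J(\phi^l)=\phi^{l-1}(J)\cdots\phi(J)J.
\end{equation}
For every normal subgroup $N$ of $F$, there is an exact sequence
\begin{equation}\label{e:exact}
0\longrightarrow N^\ab\overset{\nabla}{\longrightarrow}\zz[F/N]^n\longrightarrow I(F/N)\longrightarrow0,
\end{equation}
where $I(F/N)$ is the augmentation ideal and $v\in\zz[F/N]^n$ is sent to $\sum_av_a(a-1)$.

Fix a bi-invariant total order on $F$. The formal series over $\qq$ whose support is a well-ordered subset of $F$ form the Malcev--Neumann skew field $\D$. The series supported in a subgroup $S$ form a skew subfield $\D_S$. Given a matrix $X$ over $\qq[F]$, we let $\rk(X)$ be its rank over $\D$. If $N$ is normal of finite index in $F$, we let $\rk_N(X)$ be the rank of the $\qq$-linear map given by $X$ on rows over $\qq[F/N]$, divided by $[F:N]$.

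\begin{theorem}[Lück, Linnell, Lewin]\label{t:approx}
Let $(N_i)$ be a descending chain of normal subgroups of finite index in $F$ with trivial intersection. Then $\rk_{N_i}(X)\to\rk(X)$ for every matrix $X$ over $\qq[F]$.
\end{theorem}

Indeed, the limit is the von Neumann rank of $X$ \cite{Luck}. This equals the rank over the universal skew field of fractions of $\qq[F]$ (see \cite{Linnell} and \cite[Section~2.4]{Jaikin}), and that skew field embeds in $\D$ \cite{Lewin}. The same identification shows that condition~(3) below is what \cite{Jaikin} calls $L^2$-independence.

\begin{theorem}[{Jaikin-Zapirain \cite[Corollary~1.2]{Jaikin}}]\label{t:JZ}
Let $H\leq F$ have basis $h_1,\dots,h_r$. The following are equivalent:
\begin{enumerate}
\item $d(H)\leq d(K)$ for every finitely generated $K$ with $H\leq K\leq F$.
\item $d(H\cap K)\leq d(K)$ for every finitely generated $K\leq F$.
\item The matrix with rows $\nabla h_1,\dots,\nabla h_r$ has rank $r$ over $\D$.
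\end{enumerate}
\end{theorem}

Finally, we need some facts on virtually Abelian groups. For every normal subgroup $N$ of $F$, the group $F/N'$ is torsion-free. Indeed, suppose that $x^e\in N'$ with $e\geq1$, and let $S=\langle x,N\rangle$. As $S^\ab$ is torsion-free and $S/N$ is cyclic, we have $x\in S'\leq N$. As $N^\ab$ is torsion-free, it follows that $x\in N'$.

Let $B$ be a finitely generated torsion-free group with an Abelian normal subgroup $T$ of finite index $m$. Then $\qq[B]$ is a domain \cite{Brown,FS}. The non-zero $B$-invariant elements of $\qq[T]$ are central, and inverting them gives a domain of finite dimension over a central subfield. This is the skew field of fractions of $\qq[B]$. It has dimension $m$ over the field of fractions $\qq(T)$ of $\qq[T]$. An $n\times n$ matrix $X$ over $\zz[B]$ acts on $\zz[B]^n$, which is a free left $\zz[T]$-module of rank $nm$. We denote the determinant of this action by $\Delta(X)\in\zz[T]$.

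\section{Minimal \texorpdfstring{$\omega$}{omega}-presentations}
\label{s:minimal}

In this section, we determine the rank of $G_\phi$. We say that $\phi$ is \emph{reduced} if $\phi(F)$ is contained in no subgroup of $F$ of rank less than $n$. A reduced endomorphism is injective because $F$ is Hopfian, and it satisfies $\rk(J)=n$ by Theorem~\ref{t:JZ}.

\begin{theorem}\label{t:minimal}
The $\omega$-presentation defined by $\phi$ is minimal if and only if $\phi$ is reduced.
\end{theorem}

One direction comes from the next lemma, which extends \cite[Proposition~3.6]{GO1}. We say that \emph{the images of $\phi$ stabilize} if $\phi^{k+1}(F)=\phi^k(F)$ for some $k$.

\begin{lemma}\label{l:reduce}
Let $K$ be a finitely generated subgroup with $\phi(F)\leq K\leq F$, and let $\psi=\phi|_K$. Then $G_\psi\isom G_\phi$, and the images of $\psi$ stabilize if and only if those of $\phi$ do.
\end{lemma}

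\begin{proof}
Write $\phi=\iota\theta$ and $\psi=\theta\iota$, where $\iota\from K\to F$ is the inclusion and $\theta\from F\to K$ is given by $\phi$. Then $\widehat\theta$ maps $G_\phi$ into $G_\psi$, and $\widehat\iota$ maps $G_\psi$ into $G_\phi$. The two composites are the automorphisms induced by $\widehat\phi$ and $\widehat\psi$, so both maps are isomorphisms. The last claim follows from the inclusions $\phi^{k+1}(F)\leq\psi^k(K)\leq\phi^k(F)$.
\end{proof}

The other direction follows from the proposition below. Theorem~\ref{t:approx} cannot be applied directly, since it concerns one matrix at a time, whereas $\delta(N)$ depends on all the powers of $\phi$. We first make $J$ exactly invertible over a virtually Abelian quotient of $F$. We then use characters on which a power of $\phi$ acts as a Galois automorphism. These are an Abelian analogue of the quasi-fixed points of \cite{BS}.

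\begin{proposition}\label{p:key}
Let $\phi$ be reduced. Every stable subgroup $M$ contains a stable subgroup $N$ with the following property: for each $\epsilon>0$, there is a stable subgroup $L\leq N$ such that $N/L$ is Abelian and $\delta(L)\leq\epsilon[N:L]$.
\end{proposition}

\begin{proof}
\emph{Step 1: a non-zero determinant.} Finite intersections of stable subgroups are stable. By Theorem~\ref{t:BS}, $M$ therefore contains a descending chain of stable subgroups with trivial intersection. Since $\rk(J)=n$, Theorem~\ref{t:approx} gives a stable subgroup $N\leq M$ with $\rk_N(J)>n-1$. Put
\[
m=[F:N],\qquad K=\bigcup_{j\geq0}\phi^{-j}(N'),\qquad B=F/K,\qquad T=N/K.
\]
Here $K$ is an increasing union of normal subgroups of $F$, with $N'\leq K\leq N$ and $\phi^{-1}(K)=K$. If $x^e\in K$ with $e\geq1$, then $\phi^j(x)^e\in N'$ for some $j$, so $\phi^j(x)\in N'$ and $x\in K$. Thus $B$ is torsion-free, and $T$ is free Abelian of finite rank. The map $\phi$ induces an injective endomorphism of $B$, whose restriction to $T$ we call $\alpha$.

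Let $E$ be the skew field of fractions of $\qq[B]$. The image of $J$ acting on $E^n$ is an $E$-subspace, so the rank of this action over $\qq(T)$ is a multiple of $m$. Specializing all elements of $T$ to $1$ shows that this rank is at least $m\rk_N(J)>m(n-1)$. Hence it equals $mn$, and $f=\Delta(J)$ is non-zero. Since $\phi$ sends a transversal of $T$ in $B$ to another transversal, we also have
\begin{equation}\label{e:delta}
\Delta(\phi^j(J))=\alpha^j(f)\qquad(j\geq0).
\end{equation}

\emph{Step 2: choice of characters.} Let $k\geq1$ be such that $\phi^k$ induces the identity on $F/N$, and put $\beta=\alpha^k$. Then $\beta$ commutes with the action of $B$ on $T$ by conjugation. Write $T$ additively and fix a norm on $T\otimes\mathbb{R}$. For a prime $q>\|\beta\|$ that does not divide $\det\beta$, put
\[
T_q=(\beta-q)T,\qquad C_q=T/T_q.
\]
The subgroup $T_q$ is normal in $B$ and invariant under $\alpha$. The order of $C_q$ is $|\det(\beta-q)|$, which is prime to $q$. As $\beta$ acts on $C_q$ by multiplication by $q$, the map $\alpha$ is bijective on $C_q$. So the preimage $L_q$ of $T_q$ in $F$ is stable, and $N/L_q\isom C_q$.

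Let $T^*$ be the compact torus of characters of $T$, and let $C_q^*\leq T^*$ be the group of characters of $C_q$. We extend characters linearly to $\zz[T]$. The element $h=f\alpha(f)\cdots\alpha^{k-1}(f)$ is non-zero, so $Z=\{\chi\in T^*:\chi(h)=0\}$ is a closed set of Haar measure zero.

If $0\neq u\in T$, then $\|(\beta-q)u\|\geq(q-\|\beta\|)\|u\|$. Hence each non-zero element of $T$ lies in $T_q$ for only finitely many $q$. The Fourier transform of the uniform measure on $C_q^*$ is the indicator function of $T_q$, so these measures converge weakly to the Haar measure. Therefore
\begin{equation}\label{e:few}
|Z\cap C_q^*|/|C_q|\longrightarrow0\quad\text{as }q\to\infty.
\end{equation}

Let $\chi\in C_q^*\setminus Z$. We have $\chi\circ\beta=\chi^q=\gamma\circ\chi$, where $\gamma$ is the automorphism of the $|C_q|$-th cyclotomic field that raises the $|C_q|$-th roots of unity to the power $q$. Thus $\chi(\alpha^{j+k}(f))=\gamma(\chi(\alpha^j(f)))$. Since $\chi(h)\neq0$, it follows that $\chi(\alpha^j(f))\neq0$ for all $j\geq0$.

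\emph{Step 3: the bound on $\delta$.} Put $L=L_q$, and choose $l\geq d(L)$ such that $\phi^l$ induces the identity on $F/L$. The kernel of $\phi^l$ on $L^\ab\otimes\cc$ has dimension $\delta(L)$. By \eqref{e:chain} and \eqref{e:exact}, it embeds in the kernel of $J(\phi^l)$ on $\cc[F/L]^n$. We have
\[
\cc[F/L]^n=\bigoplus_{\chi\in C_q^*}\bigl(e_\chi\cc[F/L]\bigr)^n,
\]
where the $e_\chi$ are the primitive idempotents of $\cc[C_q]$. Each summand has dimension $nm$ and is preserved by $J(\phi^l)$. By \eqref{e:chain} and \eqref{e:delta}, the determinant of $J(\phi^l)$ on it is $\prod_{j<l}\chi(\alpha^j(f))$, which is non-zero for $\chi\notin Z$. Hence $\delta(L)\leq nm|Z\cap C_q^*|$. By \eqref{e:few}, this is at most $\epsilon|C_q|=\epsilon[N:L]$ when $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
If $\phi$ is not reduced, then Lemma~\ref{l:reduce} gives $d(G_\phi)<n$. Suppose that $\phi$ is reduced. By Proposition~\ref{p:key}, there is a stable subgroup $L$ of index $i$ in $F$ with $\delta(L)<i$. Schreier's inequality and \eqref{e:dp} give, for a suitable prime $p$,
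\[
1+i(d(G_\phi)-1)\geq d(U_L)\geq d_p(U_L)=1+i(n-1)-\delta(L)>1+i(n-2).
\]
Hence $d(G_\phi)\geq n$.
\end{proof}

\begin{corollary}\label{c:rank}
Given $\phi$, one can compute a subgroup $K$ of $F$, containing $\phi^n(F)$ and invariant under $\phi$, such that $\phi|_K$ is reduced and defines a minimal $\omega$-presentation of $G_\phi$. In particular, $d(G_\phi)=d(K)$ is computable.
\end{corollary}

\begin{proof}
Every subgroup containing $\phi(F)$ has a free factor which contains $\phi(F)$ and is represented by one of the finitely many quotients of the Stallings automaton of $\phi(F)$. This is Takahasi's theorem; see \cite{KM}. So we can decide whether $\phi(F)$ lies in a subgroup of rank less than $n$, and find one if it does. In that case we restrict $\phi$ to this subgroup and start again. The process stops after at most $n$ steps, and we conclude by Lemma~\ref{l:reduce} and Theorem~\ref{t:minimal}.
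\end{proof}

It also follows that $G_\phi$ obeys Schreier's formula, whether or not it is free.

\begin{corollary}
Every open subgroup $U$ of $G_\phi$ satisfies
\[
d(U)-1=[G_\phi:U](d(G_\phi)-1).
\]
\end{corollary}

\begin{proof}
We may assume that $\phi$ is reduced. Write $U=U_H$, with $N$ and $k$ as in Lemma~\ref{l:open}. By Theorem~\ref{t:minimal}, it suffices to show that $\phi^k|_H$ is reduced. Let $K$ be finitely generated with $\phi^k(H)\leq K\leq H$. Since $\phi^k(x)\in xN$ for all $x$, we have $K\cap\phi^k(F)=\phi^k(H)$. Applying Theorem~\ref{t:JZ} to each inclusion $\phi^{j+1}(F)\leq\phi^j(F)$ gives
\[
d(K)\geq d(K\cap\phi(F))\geq\dots\geq d(K\cap\phi^k(F))=d(H).\qedhere
\]
\end{proof}

\section{Finite quotients}
\label{s:quotients}

Let $\var{G}$ be the pseudovariety of all finite groups. By \cite[Corollary~5.9]{GO1}, the finite quotients of $G(\sigma)$ generate $\var{G}$ when $\sigma$ is primitive and invertible. The result of this section requires no invertibility.

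\begin{theorem}\label{t:variety}
If $d(G_\phi)\geq2$, then every finite group is a continuous homomorphic image of an open subgroup of $G_\phi$. In particular, the finite quotients of $G_\phi$ generate $\var{G}$.
\end{theorem}

Let $\kk$ be the algebraic closure of $\ff_5$. We use the following three results.
\begin{itemize}
\item Let $\Phi$ be a polynomial self-map of $\kk^s$ defined over $\ff_5$. The points $X$ such that $\Phi(X)$ is the image of $X$ under a positive power of the Frobenius map are Zariski dense in the closure of $\Phi^s(\kk^s)$ \cite[Theorem~1.4]{BS}.
\item For $m\geq2$ and a large enough algebraically closed extension $\kk'$ of $\kk$, the group $\SL_m(\kk')$ has a non-Abelian free subgroup all of whose non-Abelian subgroups are Zariski dense \cite[Theorem~1.1]{BGGT}.
\item There is a constant $c(m)$ such that every finite subgroup $\Gamma$ of $\GL_m(\kk)$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ as follows: $[\Gamma:\Gamma_1]\leq c(m)$; the group $\Gamma_1/\Gamma_2$ is a possibly trivial direct product of finite simple groups of Lie type in characteristic 5; the group $\Gamma_2/\Gamma_3$ is Abelian of order prime to 5; and $\Gamma_3$ is a 5-group \cite[Theorem~0.2]{LP}.
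\end{itemize}
The next lemma adapts the proof of Theorem~\ref{t:BS} given in \cite{BS}.

\begin{lemma}\label{l:irreducible}
Suppose that $\phi$ is injective and $n\geq2$. For all $m\geq2$ and $c\geq1$, there is a finite subgroup $\Gamma\leq\GL_m(\kk)$ whose subgroups of index at most $c$ are irreducible, and whose image in $\PGL_m(\kk)$ is a quotient of $G_\phi$.
\end{lemma}

\begin{proof}
Choose non-commuting elements $x,y$ in the intersection of the subgroups of index at most $c$ in $F$. A tuple $X\in\GL_m(\kk)^A$ defines a representation $\rho_X$ of $F$. Let $O$ be the Zariski open set of those $X$ for which $\rho_X(x)$ and $\rho_X(y)$ generate the algebra $\Mat_m(\kk)$.

Let $\Phi$ be the polynomial self-map of $\Mat_m(\kk)^A$ obtained by evaluating the words $\phi(a)$, with adjugates in place of inverses. If $X\in\GL_m(\kk)^A$, then $\rho_{\Phi(X)}$ and $\rho_X\circ\phi$ agree modulo scalars. Put $s=nm^2$. The elements $\phi^s(x)$ and $\phi^s(y)$ do not commute. By the second result above, some representation $F\to\SL_m(\kk')$ sends them to generators of the matrix algebra. This is an open condition defined over $\ff_5$, so it also holds for some $\rho_X$ over $\kk$. Thus $O$ meets the image of $\Phi^s$.

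By the first result above, there is $X\in O$ which $\Phi$ sends to a Frobenius conjugate of $X$. Since $\Phi$ commutes with the Frobenius map, $\Phi^k(X)=X$ for some $k\geq1$. The group $\Gamma=\rho_X(F)$ is finite, and $\rho_X\circ\phi^k$ agrees with $\rho_X$ modulo scalars. By Lemma~\ref{l:open}, the image of $\Gamma$ in $\PGL_m(\kk)$ is a quotient of $G_\phi$. Every subgroup of index at most $c$ in $\Gamma$ contains $\rho_X(x)$ and $\rho_X(y)$, and so is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:variety}]
By Corollary~\ref{c:rank}, we may assume that $\phi$ is injective and $n\geq2$. Let $m$ be a prime. Take $\Gamma$ from Lemma~\ref{l:irreducible} with $c=m\,c(m)$, and let $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ be as above. As $\Gamma$ is irreducible, its normal 5-subgroup $\Gamma_3$ is trivial. So $\Gamma_2$ is diagonalizable, and $\Gamma_1$ permutes its weight spaces. The stabilizer in $\Gamma_1$ of a weight space has index at most $c$ in $\Gamma$, so it is irreducible. Hence $\Gamma_2$ consists of scalars, and $\Gamma_1\neq\Gamma_2$.

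Let $S$ be a simple factor of $\Gamma_1/\Gamma_2$, with preimage $\widetilde S$ in $\Gamma_1$. The scalars in $\widetilde S$ are exactly the elements of $\Gamma_2$, so $S$ embeds in a finite quotient of $G_\phi$. By Clifford's theorem, $\kk^m$ is a direct sum of irreducible $\widetilde S$-modules of equal dimension. Since $m$ is prime and $\widetilde S$ is not Abelian, $\widetilde S$ is irreducible. So the Schur cover of $S$ has an irreducible module of dimension $m$ over $\kk$.

We now use standard facts on groups of Lie type \cite[Chapters~2 and~6]{GLS}. There are no exceptional Schur multipliers in characteristic 5, so this cover is the group of fixed points of a Frobenius endomorphism of a simply connected simple algebraic group. Let $r$ be the rank of that algebraic group and $\nu$ its number of positive roots. By Steinberg's theorems, our module is a tensor product of Frobenius twists of restricted irreducible modules, each of dimension at most $5^\nu$. As $m$ is prime, $m\leq5^\nu$. Hence $r\to\infty$ as $m\to\infty$.

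For $r>8$, the group $S$ is classical, and the Weyl group of its $BN$-pair contains the symmetric group of degree $\lfloor r/2\rfloor$. This Weyl group is a quotient of a subgroup of $S$. Every finite group is therefore a quotient of a subgroup of a finite quotient of $G_\phi$.
\end{proof}

\section{Endomorphisms invertible over solvable groups}
\label{s:solvable}

Let $\var{G}_\sol$ be the pseudovariety of finite solvable groups. The endomorphism $\phi$ is \emph{$\var{G}_\sol$-invertible} if it induces an automorphism of the prosolvable completion of $F$. Equivalently, every fully invariant subgroup $M$ with $F/M\in\var{G}_\sol$ is stable. For nilpotent groups, the corresponding notion only amounts to $\det M(\phi)=\pm1$ (see \cite[Section~5]{GO1}). The solvable case is quite different.

\begin{theorem}\label{t:solvable}
Every $\var{G}_\sol$-invertible endomorphism of $F$ is an automorphism.
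\end{theorem}

We will show that $J$ has an inverse over $\D$ whose entries have finite support. The use of Abelian covers along a solvable tower is inspired by the fibring theorems of Friedl and Vidussi \cite{FV} and Kielak \cite{Kielak}. For the rest of the section, $\phi$ is $\var{G}_\sol$-invertible. Put $N_0=F$ and $N_{i+1}=N_i^2$. These subgroups are fully invariant, each $F/N_i$ is a finite 2-group, and $\bigcap_iN_i$ is trivial.

\begin{lemma}\label{l:unit}
The matrix $J$ is invertible over $\zz[F/N_i']$ for every $i$, and over $\D$.
\end{lemma}

\begin{proof}
Let $M$ be fully invariant with $F/M\in\var{G}_\sol$. The same holds for $M^pM'$ for every prime $p$, so $\phi$ is bijective on each $M/M^pM'$, and hence on $M^\ab$. The map $v\mapsto\phi(v)J$ on $\zz[F/M]^n$ induces $\phi$ on both ends of the exact sequence \eqref{e:exact} for $M$, so it is bijective. Therefore $J$ is invertible over $\zz[F/M]$.

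Now take $B=F/N_i'$ and $T=N_i^\ab$. The case $M=N_i^eN_i'$ shows that $\Delta(J)$ is a unit in $\zz[T/T^e]$ for every $e\geq1$. Each maximal ideal of $\zz[T]$ has a finite residue field, so it contains the kernel of $\zz[T]\to\zz[T/T^e]$ for some $e$. Hence $\Delta(J)$ is a unit of $\zz[T]$, and $J$ is invertible over $\zz[B]$. Finally, $\rk_{N_i}(J)=n$ for all $i$, so $\rk(J)=n$ by Theorem~\ref{t:approx}.
\end{proof}

\begin{lemma}\label{l:support}
For every $i$, the supports of the entries of $J^{-1}\in\Mat_n(\D)$ have finite image in $F/N_i'$.
\end{lemma}

\begin{proof}
Put $N=N_i$ and $s=n[F:N]$. Choose a transversal $(g_l)$ of $N$ in $F$ that contains the identity, so that $\D=\bigoplus_l\D_Ng_l$. The action of $J$ is then given by an $s\times s$ matrix $X$ over $\qq[N]$. By Lemma~\ref{l:unit}, $X$ is invertible over $\D_N$, and over $\qq[N/N_j']$ for all $j\geq i$. Each entry of $J^{-1}$ has the form $\sum_lx_lg_l$, where the $x_l$ are entries of $X^{-1}$. Since $N^\ab$ is free Abelian of finite rank, it suffices to show that every epimorphism $\lambda\from N\to\zz$ is bounded on the supports of the entries of $X^{-1}$.

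Let $S=\ker\lambda$ and pick $t\in N$ with $\lambda(t)=1$. We refer to values of $\lambda$ as degrees. Choose $c\geq1$ such that all degrees occurring in $X$ lie in $[-c,c]$.

We first bound the inverse of $X$ over $\qq[N/N_j']$, uniformly in $j\geq i$. The group $S/N_j'$ is finitely generated, torsion-free and virtually Abelian. Let $E$ be the skew field of fractions of its rational group algebra. Then $\qq[N/N_j']$ lies in the skew Laurent polynomial ring $E[t,t^{-1}]$. The matrix $P=t^cX$ has entries in $R=E[t]$. Its action on $R^s$ is injective and raises degrees by at most $2c$. Counting rows of bounded degree shows that the left $R$-module $V=R^s/R^sP$ has dimension at most $2cs$ over $E$.

Since $P$ is invertible over $E[t,t^{-1}]$, some power of $t$ annihilates $V$. The kernels of the powers of $t$ on $V$ are $E$-subspaces, and they increase strictly until they reach $V$. Hence $t^{2cs}V=0$, which means that $t^{2cs}P^{-1}$ has entries in $R$. So all degrees occurring in the inverse of $X$ over $\qq[N/N_j']$ are at least $-2cs$. Replacing $\lambda$ by $-\lambda$ shows that they are also at most $2cs$.

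We now transfer this bound to $\D$. Let $u$ be a row of the $s\times s$ identity matrix, and consider the equation
\[
\Bigl(\sum_{|e|\leq2cs}y_et^e\Bigr)X=u,
\]
in which the unknown rows $y_e$ have degree zero. Comparing the coefficients of the powers of $t$ turns it into a finite linear system $yY=b$, with $Y$ and $b$ over $\qq[S]$. For every $j\geq i$, we have just seen that this system has a solution over $\qq[S/N_j']$, so it has one over $\qq[F/N_j]$. Thus appending the row $b$ to $Y$ does not change $\rk_{N_j}$. By Theorem~\ref{t:approx}, it does not change the rank over $\D$, which is also the rank over $\D_S$. So the system has a solution over $\D_S$. The resulting row $\sum_ey_et^e$ is $uX^{-1}$, and its degrees lie in $[-2cs,2cs]$.
\end{proof}

To conclude, we use the fact that the entries of $J^{-1}$ behave like rational series, an idea which we take from Duchamp and Reutenauer \cite{DR}. The last step is as in Birman's inverse function theorem \cite{Birman}.

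\begin{proof}[Proof of Theorem~\ref{t:solvable}]
We view rows $y\in\D^n$ as functions $F\to\qq^n$. Let $F_r$ be the ball of radius $r\geq1$ in $F$, with $r$ chosen so that $F_r$ contains the supports of the entries of $J$. Put
\[
W=\{y\in\D^n: yJ\text{ is supported in }F_r\}.
\]
This is a finite-dimensional $\qq$-vector space which contains the rows of $J^{-1}$. Its elements have the form $zJ^{-1}$ with $z\in\qq[F]^n$. By Lemma~\ref{l:support}, their supports have finite image in every $F/N_i'$.

For $a\in A\cup A^{-1}$, let $1_a$ be the indicator function of the set of reduced words that begin with $a$. Define $\tau_a(y)=a^{-1}(1_ay)$, where $1_ay$ is the pointwise product. Restriction and translation preserve well-ordered supports, so $\tau_a$ maps $\D^n$ to itself.

We claim that $\tau_a$ preserves $W$. Let $y\in W$ and $g\notin aF_r$. In the Cayley tree, $g$ is at distance more than $r$ from $a$, so all of $gF_r$ lies on the same side of the edge $\{1,a\}$ as $g$. It follows that
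\[
\bigl((1_ay)J\bigr)(g)=1_a(g)\,(yJ)(g).
\]
This vanishes, because $1_a(g)=1$ forces $|g|>r$. Hence $(1_ay)J$ is supported in $aF_r$, which proves the claim.

For a word $w=a_1\cdots a_k$ over $A\cup A^{-1}$, put $\tau_w=\tau_{a_k}\circ\dots\circ\tau_{a_1}$. By induction on $k$, for every reduced word $u$, the value $\tau_w(y)(u)$ equals $y(wu)$ if the concatenation $wu$ is reduced, and $0$ otherwise.

Suppose that $\tau_w$ is not nilpotent on $W$ for some non-empty word $w$. Then $w$ is reduced, and some $y\in W$ satisfies $\tau_w^j(y)\neq0$ for all $j$. As $W$ has finite dimension, there is a finite set $\Omega\subseteq F$ on which no non-zero element of $W$ vanishes identically. So for every $j$, the support of $y$ meets $w^j\Omega$. Choose $i$ with $w\notin N_i$. Since $F/N_i'$ is torsion-free, $w$ has infinite order in it. The support of $y$ then has infinite image in $F/N_i'$, a contradiction.

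The operators $\tau_w$, with $w$ non-empty, thus form a semigroup of nilpotent operators on $W$. By Levitzki's theorem, such a semigroup is simultaneously strictly triangularizable \cite[Section~2.1]{RR}. Hence $\tau_w=0$ on $W$ when $w$ is long enough. Evaluating at the identity shows that all elements of $W$ have finite support, so $J^{-1}$ has entries in $\qq[F]$.

The column $(\phi(a)-1)_{a\in A}$ equals $J(a-1)_{a\in A}$. Therefore each $a-1$ lies in the left ideal of $\qq[F]$ generated by the elements $\phi(b)-1$ with $b\in A$. Let $H=\phi(F)$. This ideal annihilates the coset $H$ in the permutation module $\qq[F/H]$, so $a\in H$ for all $a\in A$. Thus $\phi$ is onto, and hence is an automorphism.
\end{proof}

\section{Freeness of Schützenberger groups}
\label{s:freeness}

We can now prove the main result. Recall that a profinite group is \emph{relatively free} if it is a free pro-$\var{H}$ group for some pseudovariety of groups $\var{H}$.

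\begin{theorem}\label{t:main}
Let $\phi$ be an endomorphism of a free group $F$ of finite rank $n$. The following are equivalent:
\begin{enumerate}
\item $G_\phi$ is a free profinite group.
\item $\phi^{n+1}(F)=\phi^n(F)$.
\item Some open subgroup of $G_\phi$ is a free profinite group.
\item For every open subgroup $U$ of $G_\phi$, the number $d_p(U)$ does not depend on the prime $p$.
\end{enumerate}
If $d(G_\phi)\geq2$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $G_\phi$ is relatively free.
\end{enumerate}
In particular, if $\phi$ is injective, then $G_\phi$ is free if and only if $\phi$ is an automorphism.
\end{theorem}

\begin{proof}
The ranks of the groups $\phi^k(F)$ do not increase, so $\phi^k(F)$ and $\phi^{k+1}(F)$ have the same rank for some $k\leq n$. By the Hopfian property, $\phi$ is injective on $\phi^k(F)$, and hence on $\phi^n(F)$. It follows that (2) holds if and only if the images of $\phi$ stabilize. For injective $\phi$, this means that $\phi$ is an automorphism. By Lemma~\ref{l:reduce} and Corollary~\ref{c:rank}, we may therefore assume that $\phi$ is reduced, and replace (2) by the condition that $\phi$ is an automorphism.

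If $\phi$ is an automorphism, then $\widehat\phi^\omega$ is the identity and $G_\phi=\widehat F$. Conversely, suppose that $G_\phi$ is free. By Theorem~\ref{t:minimal}, its $\omega$-presentation is minimal, so $\phi$ is an automorphism by \cite[Proposition~4.3]{GO1}. This proves the equivalence of (1) and (2), and with it the last assertion of the theorem.

Condition (1) clearly implies (3) and (5). It implies (4) because open subgroups of free profinite groups are free.

Suppose that (3) holds, say $U_H$ is free, with $N$, $H$ and $k$ as in Lemma~\ref{l:open}. The last assertion, applied to the injective map $\phi^k|_H$, gives $\phi^k(H)=H$. So $\phi^k(F)$ contains $N$. It also maps onto $F/N$, so $\phi$ is onto.

Suppose that $d(G_\phi)\geq2$ and that $G_\phi$ is free pro-$\var{H}$. Its finite quotients lie in $\var{H}$, so $\var{H}=\var{G}$ by Theorem~\ref{t:variety}, and (1) holds.

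Finally, suppose that (4) holds, and write $r(U)$ for the common value of the numbers $d_p(U)$. Let $V$ be a normal open subgroup of prime index $p$ in an open subgroup $U$. By Lemma~\ref{l:open}, $U$ has an $\omega$-presentation, so its maximal pro-$p$ quotient is free pro-$p$ of rank $r(U)$. The maximal pro-$p$ quotient of $V$ is a subgroup of index $p$ in it. Thus
\[
r(V)-1=[U:V](r(U)-1).
\]
By induction on the index, this formula holds whenever $V$ is normal in $U$ and $U/V$ is Abelian.

Let $M$ be stable, and take $L\leq N\leq M$ as in Proposition~\ref{p:key}. Apply the formula to $U_L\leq U_N$ and subtract it from $d(L)-1=[N:L](d(N)-1)$. By \eqref{e:dp}, the result is $\delta(L)=[N:L]\delta(N)$. So $\delta(N)\leq\epsilon$ for every $\epsilon>0$, and $\delta(N)=0$. The natural map $N^\ab\otimes\qq\to M^\ab\otimes\qq$ is onto and commutes with $\phi$, so $\delta(M)=0$ as well.

By (4) and \eqref{e:dp}, we now have $d_p(U_M)=d(M)$ for every prime $p$. This means that $\phi$ is bijective on $M^\ab$, so $M^eM'$ is stable for all $e\geq1$. Starting from $M=F$ and iterating, we find a stable subgroup inside every normal subgroup with finite solvable quotient. Hence $\phi$ is $\var{G}_\sol$-invertible, and it is an automorphism by Theorem~\ref{t:solvable}.
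\end{proof}

\begin{remark}
Condition (4) fails exactly when, for some $H$ and $k$ as in Lemma~\ref{l:open}, the product of the non-zero eigenvalues of $M(\phi^k|_H)$ differs from $\pm1$. So the test for non-freeness in \cite[Section~3.4]{GO2}, which extends \cite[Corollary~4.7]{GO1}, becomes complete once it is applied to subgroups of finite index.
\end{remark}

Let $\sigma$ be a primitive aperiodic substitution. A return substitution $\phi$ of $\sigma$ satisfies $\theta\circ\phi=\sigma^l\circ\theta$ for some $l\geq1$, where $\theta$ sends letters to return words. We have $G(\sigma)\isom G_\phi$ by \cite[Theorem~6.2]{Almeida2013}; see also \cite[Theorem~3.3]{GO1}. If $\sigma$ is \emph{proper}, meaning that for some $k$ the words $\sigma^k(a)$ share their first letter and their last letter, then also $G(\sigma)\isom G_\sigma$ \cite[Theorem~6.4]{Almeida2013}.

\begin{corollary}\label{c:subs}
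Let $\sigma$ be a primitive aperiodic substitution, and let $\phi$ be a return substitution of $\sigma$ on $n$ letters. The finite quotients of $G(\sigma)$ generate $\var{G}$, and conditions \textup{(1)--(5)} of Theorem~\ref{t:main} are equivalent for $G(\sigma)\isom G_\phi$. Moreover, there is an algorithm which, given any primitive substitution, computes the rank of its Schützenberger group and decides whether this group is free.
\end{corollary}

\begin{proof}
By Theorems~\ref{t:variety} and~\ref{t:main}, the first two claims hold provided $d(G_\phi)\geq2$. If not, then $\phi^n(F)$ is cyclic by Corollary~\ref{c:rank}. The positive words $\phi^n(a)$ then commute, so they are powers of a single word $w$. For all $j\geq n$, the words $\sigma^{jl}(\theta(a))=\theta(\phi^j(a))$ are then powers of $\theta(w)$. By primitivity, every word in the language of $\sigma$ is a factor of one of them. This contradicts aperiodicity.

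Periodicity of a primitive substitution is decidable, and return substitutions are computable \cite{Durand}. In the periodic case, the Schützenberger group is free of rank 1 \cite[Exercise~5.20]{Book}. In the aperiodic case, Corollary~\ref{c:rank} computes the rank, and condition (2) can be checked with Stallings' algorithm \cite{KM}.
\end{proof}

We end with two substitutions which the tests of \cite{GO1,GO2} based on incidence matrices cannot tell apart.

\begin{example}
Consider the primitive proper substitutions
\[
\begin{array}{rlll}
\sigma_1\from&0&\mapsto&010\\
&1&\mapsto&01020\\
&2&\mapsto&01020
\end{array}\qquad\qquad
\begin{array}{rlll}
\sigma_2\from&0&\mapsto&010\\
&1&\mapsto&01020\\
&2&\mapsto&02010.
\end{array}
\]
They have the same incidence matrix, with characteristic polynomial $x(x^2-4x+1)$. Its dominant root is irrational, so both are aperiodic. Both groups satisfy $d_p=2$ for every prime $p$, so their maximal pronilpotent quotients are free pronilpotent of rank 2.

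The image of $\sigma_1$ has basis $u=010$, $v=20$, and $\sigma_1$ acts on it by $u\mapsto uuvu$ and $v\mapsto uvu$. This is an automorphism, so $G(\sigma_1)$ is free of rank 2.

On the other hand, $F=\langle010\rangle*\langle0,2\rangle$ and $\sigma_2(F)=\langle010\rangle*\langle20,02\rangle$. By Kurosh's theorem, a subgroup $K$ containing $\sigma_2(F)$ has $(K\cap\langle010\rangle)*(K\cap\langle0,2\rangle)$ as a free factor, so $d(K)\geq3$. Thus $\sigma_2$ is reduced, and $G(\sigma_2)$ has rank 3. As $\sigma_2$ is not an automorphism, $G(\sigma_2)$ is not relatively free. No $\omega$-presentation of $G(\sigma_2)$ has an incidence matrix with non-zero determinant, since this would force $d_p\geq3$ for large $p$.
\end{example}

\end{document}
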